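\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ana}{\boldsymbol{\Sigma}^1_1}
\newcommand{\md}[1]{\langle #1\rangle}

\title{Finitary Modal Logic or None:\\ A Hennessy-Milner Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when bisimilarity of coalgebras over measurable spaces has a logical characterisation. For any functor and any countable set of finitary modalities, separating or not, logical equivalence is a logic-induced bisimulation on all analytic models if and only if it is one on countable models of a single shape. If this test fails, no structural notion of bisimulation captures logical equivalence. The main result is a dichotomy for strong functors: bisimilarity either coincides with logical equivalence or is $\ana$-hard. Moreover, if \emph{any} countable logic with measurable truth sets characterises bisimilarity for a strong functor, then a finitary coalgebraic modal logic does. Finally, we prove a converse to the Hennessy-Milner theorem: for finitely many monotone unary modalities, image-finiteness is necessary as well as sufficient.
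\end{abstract}

\section{Introduction}

This paper is concerned with the exact range of the Hennessy-Milner theorem \cite{HM}, according to which modally equivalent states of an image-finite transition system are bisimilar. Coalgebraic modal logic treats such statements uniformly, by taking the type of system to be a functor $\T$ and the modalities to be predicate liftings. Over $\Set$, the theorem holds if $\T$ is finitary and the modalities are separating \cite{Pat,Sch}, and this extends to logics given by a dual adjunction \cite{Kli}.

If the modalities are not separating, the natural point of comparison is a notion of bisimulation derived from the modalities themselves. Such notions are the $\Lambda$-bisimulations of Bakhtiari and Hansen \cite{BH} and the more general $\rho$-bisimulations of de Groot, Hansen and Kurz \cite{GHK}. The latter ask when logical equivalence is captured by some kind of bisimulation. They give sufficient conditions which, in the classic setting, cover the finite models.

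Beyond finite branching, two opposite phenomena are known. For Markov processes on analytic spaces, a finitary logic characterises bisimilarity with no restriction on branching \cite{DEP}. For countably branching transition systems, bisimilarity is $\ana$-complete, so no countable logic with Borel truth sets characterises it \cite{ST17}. This suggests the question:
\begin{center}
Which types of system admit a logical characterisation of bisimilarity?\\
When modal logic fails to provide one, can a stronger logic succeed?
\end{center}
We answer it for coalgebras over measurable spaces and two-valued logics. The two phenomena turn out to be the only possibilities.

Section~\ref{sec:cml} fixes the setting. In Section~\ref{sec:test} we introduce the \emph{limit test}, a condition that involves only the value of $\T$ on the countable set $\omega\cup\{\infty\}$. For every functor, it is necessary and sufficient for the Hennessy-Milner property on all analytic models, and also for the existence of any structural notion of bisimulation that captures logical equivalence (Theorem~\ref{thm:test}). This settles the question of \cite{GHK} for these models.

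Section~\ref{sec:power} contains the main results. They hold for all strong functors, and in fact under a weaker measurability assumption. If the test fails, then bisimilarity is $\ana$-hard (Theorem~\ref{thm:dich}), and the dichotomy persists without proposition letters (Theorem~\ref{thm:noletters}). Furthermore, a functor has an expressive countable measurable logic of any kind if and only if it has an expressive finitary coalgebraic modal logic, and we characterise these functors intrinsically (Theorem~\ref{thm:univ}).

Section~\ref{sec:finite} treats finitely many monotone unary modalities. Here the Hennessy-Milner property is equivalent to image-finiteness (Theorem~\ref{thm:finite}). None of the three assumptions on the modalities can be dropped.

\paragraph{Earlier work}
The expressivity results that we know of for general functors give sufficient conditions. These include results over measurable spaces \cite{MV,DS,GHL} and the approximation and density conditions of \cite{KKKRH,FGHNSW}. Goldblatt \cite{Gol} shows that a set functor has an expressive logic with a \emph{set} of formulae exactly when it has a final coalgebra, but this gives no control over countability or syntax. Our positive direction follows the proof for Markov processes in \cite{DDLP}, with a new lemma in place of Dynkin's $\pi$-$\lambda$ theorem. The idea of excluding logics by descriptive complexity is due to S\'anchez Terraf \cite{ST17} and is developed further in \cite{MST}. Those reductions use the successor relation of a transition system. Ours has to work with a single, otherwise unknown, failure of the test.

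\section{Coalgebraic modal logic}\label{sec:cml}

\paragraph{Measurable spaces}
We write $\Meas$ for the category of measurable spaces, $\P X$ for the Boolean algebra of measurable subsets of $X$, and $C=2^\omega$ for the Cantor space. Countable sets are discrete. A space is \emph{countably separated} if countably many measurable sets separate its points. We use three classical facts \cite{Kec}.
\begin{itemize}
\item[(F1)] Let $X$ be analytic and $\mathcal A\subseteq\P X$ countable. A measurable set that is closed under $\mathcal A$-indistinguishability lies in $\sigma(\mathcal A)$. (This is Blackwell's theorem. Apply Lusin separation \cite[14.7]{Kec} to the images in $2^{\mathcal A}$ of the set and its complement.)
\item[(F2)] The set of ill-founded trees on $\omega$ is $\ana$-complete \cite[27.1]{Kec}. We call a relation \emph{$\ana$-hard} if this set is its preimage under a Borel map. Such a relation is not Borel.
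\item[(F3)] Borel sets have the Baire property, and non-principal ultrafilters on $\omega$ do not.
\end{itemize}

\paragraph{Models and modalities}
Fix a functor $\T\colon\Meas\to\Meas$, and write $f_*t$ for $\T f(t)$. A \emph{model} is a space $X$ with measurable maps $\gamma\colon X\to\T X$ and $v\colon X\to C$. The coordinates of $v$ interpret proposition letters $p_0,p_1,\dots$. Morphisms are measurable maps that commute with $\gamma$ and $v$. A model is \emph{countably branching} if each $\gamma(x)$ lies in the image of $\T f$ for some $f\colon\omega\to X$.

A \emph{modality} of arity $k\le\omega$ is a measurable set $\lambda\subseteq\T(2^k)$. We identify a $k$-tuple of measurable subsets of $X$ with a measurable map $a\colon X\to2^k$, and put
\[
\lambda_X(a)=\{t\in\T X\mid a_*t\in\lambda\},\qquad \md\lambda a=\gamma^{-1}(\lambda_X(a)).
\]
Thus modalities are the predicate liftings for $\P$. Fix a set $\Lambda$ of modalities. We call $\Lambda$ \emph{finitary} if it is countable and its members have finite arity. In that case, formulae are built from the letters by Boolean connectives and the operators $\md\lambda$, and $\equiv$ denotes logical equivalence.

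For $t,s\in\T X$ we write $t\approx s$ if $t$ and $s$ lie in the same sets $\lambda_X(a)$ with $\lambda\in\Lambda$. Every $f_*$ preserves $\approx$, and it reflects $\approx$ if $f$ has a measurable left inverse.

A set functor with predicate liftings fits this setting: apply it to the underlying set of $X$, and give the result the $\sigma$-algebra generated by the liftings of measurable sets. Its ordinary models are those in which every subset is measurable.

\paragraph{Logic-induced bisimulations}
The functor $\P$ is part of a dual adjunction between $\Meas$ and Boolean algebras. For this adjunction, the $\rho$-bisimulations of \cite[Definition~3.1]{GHK} unfold as follows. A pair $(a,a')$ of measurable sets is \emph{$R$-coherent} if $x\in a\Leftrightarrow y\in a'$ for all $(x,y)\in R$. A relation $R$ on a model is a \emph{bisimulation} if related states have the same valuation and each $\md\lambda$ sends tuples of $R$-coherent pairs to an $R$-coherent pair.

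Bisimulations are closed under unions and include the diagonal. Say that a map \emph{respects} $R$ if it identifies $R$-related points. A reflexive relation $R$ is a bisimulation if and only if $v$ respects $R$ and
\begin{equation}\label{eq:bis}
h_*\gamma(x)\approx h_*\gamma(y)\quad\text{for all }(x,y)\in R\text{ and all measurable }h\text{ on }X\text{ that respect }R.
\end{equation}
It suffices to consider $h\colon X\to C$. The greatest bisimulation is denoted by $\sim$ and called \emph{bisimilarity}. As usual, states of two models are compared in their coproduct. A measurable map, or set, is \emph{invariant} if it respects $\sim$. The invariant sets form a $\sigma$-algebra that contains the letters and is closed under all $\md\lambda$. In particular, ${\sim}\subseteq{\equiv}$.

\begin{lemma}\label{lem:sep}
We have $x\sim y$ if and only if $v(x)=v(y)$ and $x,y$ agree on all $\md\lambda a$ with $a$ invariant. Hence $\sim$ is an equivalence relation, and any function from a countable set of pairwise non-bisimilar states to a countable set extends to an invariant map.
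\end{lemma}
\begin{proof}
The relation on the right contains $\sim$. So every measurable map that respects it is invariant, which makes it a bisimulation. Non-bisimilar states are therefore separated by invariant sets. Countable intersections of these give the last claim.
\end{proof}

\begin{definition}
The functor $\T$ is \emph{tame} if for all standard Borel spaces $W,X$, all measurable $g\colon W\times C\to X$ and all $t\in\T C$, the map $w\mapsto g(w,-)_*t$ from $W$ to $\T X$ is measurable.
\end{definition}

The same then holds with a non-empty countable set in place of $C$, since such a set is a retract of $C$. Every strong functor is tame, because the map in question is $\T g\circ\mathrm{st}(-,t)$. This covers polynomial functors with countable exponents, the Giry functor of probability measures, and their composites.

\section{The limit test}\label{sec:test}

In this section $\T$ is arbitrary and $\Lambda$ is finitary.

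\subsection{Definition and first examples}

Let $\Ninf=\omega\cup\{\infty\}$. Let $c_n\colon\Ninf\to\Ninf$ fix the numbers below $n$ and send everything else to $\infty$. Call a subset of $\Ninf$ \emph{clopen} if it is a preimage under some $c_n$. These are the finite subsets of $\omega$ and their complements.

\begin{definition}
$\Lambda$ \emph{passes the limit test} if for all $t,s\in\T\Ninf$,
\[
(c_n)_*t\approx(c_n)_*s\ \text{ for all }n\qquad\text{implies}\qquad t\approx s.
\]
\end{definition}

The premise says that $t$ and $s$ agree on the liftings of clopen sets. For a finite set $K$, we may use $K+\Ninf$ and $\id+c_n$ instead, as $K+\Ninf\cong\Ninf$. If $\T$ is finitary, the test is passed, because on a finite set every predicate agrees with a clopen one.

\begin{example}
Countably branching Kripke frames are presented by $\T X=1+X^\omega$. Let $t$ enumerate $\omega$ and let $s$ enumerate $\Ninf$. Then $(c_n)_*t$ and $(c_n)_*s$ have the same range. So the test fails for $\Diamond$, and also for the contingency modality $\Diamond a\wedge\Diamond\neg a$. This pair is the core of the textbook counterexample to the Hennessy-Milner theorem.
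\end{example}

\begin{example}\label{ex:prob}
Let $\T$ be the Giry functor. For a countable set $Q\subseteq(0,1]$, take the modalities ``$\mu(a)\ge q$'' with $q\in Q$. We claim that \emph{the test is passed if and only if every $q\in Q$ is a limit of smaller elements of $Q'=Q\cup(1-Q)$}.

Suppose the condition holds and $\nu(A)<q\le\mu(A)$. Choose $q'\in Q'$ with $\nu(A)<q'<q$. For large $n$, the clopen set $B=c_n^{-1}(A)$ satisfies $\nu(B)<q'<\mu(B)$. So $B$ or its complement distinguishes $\mu$ from $\nu$.

Conversely, suppose $(q-2\varepsilon,q)$ misses $Q'$, where $q\in Q$ and $0<2\varepsilon<q$. Let $\mu$ have mass $q-\varepsilon$ at $0$, mass $\varepsilon2^{-n}$ at $n\ge1$, and mass $1-q$ at $\infty$. Obtain $\nu$ by moving mass $\varepsilon/2$ from $0$ to $\infty$. On each clopen set the two measures are equal, or both lie in $(q-2\varepsilon,q)$, or both lie in $(1-q,1-q+2\varepsilon)$. So they meet the same thresholds there, although $\nu(\omega)<q=\mu(\omega)$.

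Thus every finite non-empty $Q$ fails. The rationals in $(0,1]$ pass. The rationals in $(0,\frac13]$ also pass, although they are not separating, and adding the threshold $\frac12$ to them makes the test fail.
\end{example}

\begin{example}\label{ex:comp}
The comparative modality ``$\mu(a)\ge\mu(b)$'' fails the test. Give weight $2^{-n}$ to $n\ge1$, weight $4$ to $\infty$, and weight $1$ or $2$ to $0$, and normalise. The two resulting measures order the clopen sets in the same way, but they disagree on $a=\omega\setminus\{0\}$ and $b=\{0\}$.
\end{example}

\subsection{Hennessy-Milner type theorem}

The test concerns one countable set, but it controls all $\sigma$-algebras.

\begin{lemma}\label{lem:dynkin}
Suppose $\Lambda$ passes the limit test. Let $t,s\in\T X$, and let $\mathcal A$ be a Boolean subalgebra of $\P X$. If $t$ and $s$ agree on the liftings of tuples from $\mathcal A$, then they agree on the liftings of tuples from $\sigma(\mathcal A)$.
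\end{lemma}
\begin{proof}
Call a subalgebra \emph{good} if $t$ and $s$ agree on the liftings of tuples from it. Call a countable measurable partition good if the algebra of unions of its cells is good. Coarsenings of good partitions are good. Applying the test to the images of $t,s$ under the index map gives:
\begin{quote}
$(*)$ A partition $\{P_0,P_1,\dots,P_\infty\}$ is good if all its truncations $\{P_0,\dots,P_{n-1},\text{rest}\}$ are good.
\end{quote}
As arities are finite, Zorn's lemma gives a maximal good algebra $\mathcal B\supseteq\mathcal A$. Let $b$ be the union of disjoint sets $b_0,b_1,\dots\in\mathcal B$. It suffices to show that $\mathcal B$ and $b$ generate a good algebra, since then $\mathcal B$ is a $\sigma$-algebra.

Take a finite partition $e_1,\dots,e_m$ of $X$ in $\mathcal B$. Let $\Pi_{j,n}$ be the finite partition that cuts $e_l$ along $b$ if $l\le j$, and along $b_0,\dots,b_{n-1}$ if $l>j$. We show by induction on $j$ that all $\Pi_{j,n}$ are good. For $j=0$ they lie in $\mathcal B$. For $j>0$, list the cells of $\Pi_{j,n}$ outside $e_j$, followed by $e_j\cap b_0,\ e_j\cap b_1,\dots$, and let $P_\infty=e_j\setminus b$. Each truncation of this partition is a coarsening of some $\Pi_{j-1,n'}$. By $(*)$ the partition is good, and hence so is its coarsening $\Pi_{j,n}$.

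Finally, every finite tuple from the algebra generated by $\mathcal B$ and $b$ consists of unions of cells of $\Pi_{m,0}$, for a suitable choice of $e_1,\dots,e_m$.
\end{proof}

Let $\iota\colon\Ninf\to C$ send $n$ to the characteristic sequence of $\{n\}$, and $\infty$ to the zero sequence. For $t,s\in\T\Ninf$, the \emph{test model} $H(t,s)$ has states $\Ninf+\{r,r'\}$. Its valuation is $\iota$ on $\Ninf$, and all letters are true at $r$ and $r'$. We put $\gamma(r)=t$ and $\gamma(r')=s$, and $\gamma(k)=t$ for all $k\in\Ninf$, suppressing the inclusion of $\Ninf$.

To cover other proposals than $\rho$-bisimulation, let a \emph{structural notion of bisimulation} be any assignment of a set of relations to each countable coalgebra $(X,\gamma)$. It \emph{captures} logical equivalence if, for every valuation $v$, the relation $\equiv$ is the union of the assigned relations that $v$ respects.

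\begin{theorem}\label{thm:test}
For any functor $\T$ and any finitary $\Lambda$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ passes the limit test.
\item[(ii)] ${\equiv}={\sim}$ on every model that is analytic or countably branching.
\item[(iii)] ${\equiv}={\sim}$ on every test model.
\item[(iv)] Some structural notion of bisimulation captures logical equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\mathcal A$ be the countable algebra of definable sets, let $x\equiv y$, and let $a$ be a tuple of measurable sets closed under $\equiv$. By Lemma~\ref{lem:dynkin}, $\gamma(x)$ and $\gamma(y)$ agree on the liftings of tuples from $\sigma(\mathcal A)$. If $X$ is analytic, $a$ is such a tuple by (F1). If the model is countably branching, $a$ agrees with such a tuple on a countable set supporting $\gamma(x)$ and $\gamma(y)$, because each $\equiv$-class lies in $\sigma(\mathcal A)$. In both cases $x$ and $y$ agree on $\md\lambda a$. So $\equiv$ is a bisimulation.

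Clearly (ii) implies (iii). It also implies (iv): assign the relations that satisfy the modal clause in the definition of bisimulation.

Now let $t,s$ violate the test. In $H(t,s)$, a formula starting with a modality is constant on $\Ninf$. So every formula defines a clopen set there, and hence $r\equiv r'$. Choose $\lambda$ and $a\colon\Ninf\to2^k$ such that $\lambda_{\Ninf}(a)$ separates $t$ from $s$, and extend $a$ by a constant on $\{r,r'\}$. Then $a$ respects every relation that $v$ respects. So $r\not\sim r'$, and (iii) fails.

Suppose (iv) holds. Then some assigned relation $R$ contains $(r,r')$ and is respected by $v$. Let $v'$ interpret $p_0,\dots,p_{k-1}$ by $a$, and the other letters as false. Then $v'$ respects $R$, so $r$ and $r'$ are logically equivalent under $v'$. But $\md\lambda(p_0,\dots,p_{k-1})$ separates them.
\end{proof}

Some restriction on the models is needed in (ii), already for Markov processes \cite{ST11}.

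\section{Distinguishing power}\label{sec:power}

Throughout this section $\T$ is tame. We show that one failure of the test can be iterated through all countable ordinals. Until Theorem~\ref{thm:dich}, $\Lambda$ may be uncountable and may contain modalities of arity $\omega$.

Let $\pi_n\colon C\to C$ keep the first $n$ coordinates and set the others to $0$. A \emph{gap} is a pair $t_0\not\approx t_1$ in $\T C$ with $(\pi_n)_*t_0\approx(\pi_n)_*t_1$ for all $n$. Since $\pi_n\iota=\iota c_n$ and $\iota$ has a measurable left inverse, $\iota_*$ turns a failure of the limit test into a gap.

\subsection{Null sets}

To iterate a gap, we need states that record information about two successors at once. We find them using a measurable version of supports for set functors \cite{Trn}.

\begin{definition}
A measurable set $N\subseteq Y$ is \emph{null} for $u\in\T Y$ if $f_*u\approx g_*u$ for all measurable maps $f,g$ on $Y$ that agree outside $N$. We write $u_N=\langle\id,\chi_N\rangle_*u\in\T(Y\times2)$.
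\end{definition}

The null sets form an ideal: for a union of two null sets, change $f$ to $g$ on one set at a time. Moreover, $N$ is null if and only if $u_N\approx u_\emptyset$. Indeed, if $f,g$ agree outside $N$, then the map with $(y,0)\mapsto f(y)$ and $(y,1)\mapsto g(y)$ sends $u_\emptyset$ to $f_*u$ and $u_N$ to $g_*u$.

\begin{lemma}\label{lem:split}
If $(t_0,t_1)$ is a gap, then for some $u\in\{t_0,t_1\}$ there is a Borel partition $C=Y_0\sqcup Y_1$ with neither part null for $u$.
\end{lemma}
\begin{proof}
Suppose not, and let $u\in\{t_0,t_1\}$. We claim that $C\setminus\{y\}$ is null for some $y$. This is clear if $C$ is null. Otherwise the non-null sets form an ultrafilter, which converges to a point $y$. The set $R_n$ of sequences that first differ from $y$ at coordinate $n$ is null. Put $R_S=\bigcup_{n\in S}R_n$ for $S\subseteq\omega$.

If $R_\omega=C\setminus\{y\}$ is not null, then $U=\{S\mid R_S\text{ is not null}\}$ is a non-principal ultrafilter on $\omega$. We have $u_{R_S}\approx u_{R_\omega}$ for $S\in U$, and $u_{R_S}\approx u_\emptyset$ otherwise. Choose a lifted predicate that separates $u_{R_\omega}$ from $u_\emptyset$. Its preimage under $S\mapsto u_{R_S}$ is $U$ or the complement of $U$, and it is Borel by tameness. This contradicts (F3) and proves the claim.

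Let $y_0,y_1$ be the points obtained for $t_0,t_1$. For large $n$ there is a measurable $e\colon C\to C$ with $e\pi_n(y_i)=y_i$ for $i=0,1$. Then $t_0\approx(e\pi_n)_*t_0\approx(e\pi_n)_*t_1\approx t_1$, a contradiction.
\end{proof}

\subsection{The dichotomy}

Let $\mathrm{Tr}$ be the standard Borel space of trees on $\omega$, including the empty tree. For $\tau\in\mathrm{Tr}$ put
\[
\tau^n=\{s\mid k^\frown s\in\tau\text{ for some }k\le n\}.
\]
If $\tau$ is ill-founded, then so is $\tau^n$ for all large $n$. If $\tau$ is well-founded, then so is every $\tau^n$, and every sequence $\tau,\tau^{n_0},(\tau^{n_0})^{n_1},\dots$ reaches the empty tree. For otherwise $\tau$ has arbitrarily long nodes pointwise below $(n_0,n_1,\dots)$, and K\"onig's lemma gives a branch. We may thus use induction on well-founded trees, passing from the $\tau^n$ to $\tau$.

Let $D=\mathrm{Tr}\times2$. A \emph{list} is an element $\ell\in D^\omega$, with head $\ell_0$ and tail $\ell^+$. For $x\in C$, define the list
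\[
\ell(\tau,x)=\big((\tau^n,x_n)\big)_{n\in\omega}.
\]

\begin{theorem}\label{thm:hard}
If $\T$ is tame and $\Lambda$ has a gap, then bisimilarity is $\ana$-hard on some standard Borel model.
\end{theorem}
\begin{proof}
Let $(t_0,t_1)$ be a gap, and take $u,Y_0,Y_1$ from Lemma~\ref{lem:split}. Put $W=D+D^\omega$ and $X=C\times W$, with $v(y,w)=y$. The structure map ignores $y$, so we write it as $\gamma(w)$. Fix any $w_0\in W$ and define
\begin{align*}
\gamma(\emptyset,i)&=\big(x\mapsto(x,w_0)\big)_*\,t_i,\\
\gamma(\tau,i)&=\big(x\mapsto(0,\ell(\tau,x))\big)_*\,t_i\qquad(\tau\ne\emptyset),\\
\gamma(\ell)&=(g_\ell)_*\,u,\qquad\text{where }
g_\ell(x)=\begin{cases}(x,\ell_0)&\text{if }x\in Y_0,\\(x,\ell^+)&\text{if }x\in Y_1.\end{cases}
\end{align*}
Here $0$ is the zero sequence. By tameness, $\gamma$ is measurable. We show that $(0,(\tau,0))\sim(0,(\tau,1))$ if and only if $\tau$ is ill-founded.

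\medskip\noindent\textsl{Ill-founded trees give bisimilar states.}
Let $R$ be the equivalence relation on $D$ that identifies $(\tau,0)$ with $(\tau,1)$ for ill-founded $\tau$, and nothing else. Extend it componentwise to lists, and then to $X$ by requiring equal first coordinates. We verify \eqref{eq:bis}. Let $h$ respect $R$. If $\ell\mathrel R\ell'$, then $hg_\ell=hg_{\ell'}$, so $h_*\gamma(\ell)=h_*\gamma(\ell')$.

Now let $\tau$ be ill-founded, and choose $n$ such that $\tau^k$ is ill-founded for all $k\ge n$. Then $\ell(\tau,x)\mathrel R\ell(\tau,\pi_nx)$ for all $x$. So the map $f(x)=h(0,\ell(\tau,x))$ satisfies $f=f\pi_n$, and
\[
h_*\gamma(\tau,0)=f_*(\pi_n)_*t_0\approx f_*(\pi_n)_*t_1=h_*\gamma(\tau,1).
\]
Thus $R$ is a bisimulation.

\medskip\noindent\textsl{Well-founded trees give non-bisimilar states.}
Call $A\subseteq W$ \emph{visible} if $C\times A$ is invariant. We use the following observation three times.
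\begin{quote}
$(\dagger)$ If $h\colon X\to Z$ is invariant and $z\not\approx z'$ in $\T Z$, then some visible set contains every $w$ with $h_*\gamma(w)=z'$ and no $w$ with $h_*\gamma(w)=z$.
\end{quote}
Indeed, if $\lambda_Z(a)$ separates $z$ from $z'$, use $\md\lambda(ah)$ or its complement.

Let $A$ be visible. The map $h\colon X\to C\times2$ that sends $(y,w)$ to $y$ and the truth value of ``$y\in Y_0$ and $w\in A$'' is invariant. For a list $\ell$, we have $h_*\gamma(\ell)=u_{Y_0}$ if $\ell_0\in A$, and $h_*\gamma(\ell)=u_\emptyset$ otherwise. By $(\dagger)$, some visible set contains exactly those lists whose head is in $A$. Using $Y_1$ instead, some visible set contains exactly those lists whose tail is in $A$. Iterating, for each $n$ some visible set contains exactly the lists $\ell$ with $\ell_n\in A$.

We now find, for each well-founded $\tau$, a visible set $A_\tau$ that contains $(\tau,1)$ but not $(\tau,0)$. By $(\dagger)$ it suffices to give an invariant $h\colon X\to C$ with $h_*\gamma(\tau,i)=t_i$ for $i=0,1$. For $\tau=\emptyset$ take $h=v$. Otherwise, the induction hypothesis gives visible sets $B_n$ that contain exactly the lists $\ell$ with $\ell_n\in A_{\tau^n}$. Put $h(y,w)=(\chi_{B_n}(w))_{n\in\omega}$. Then $h(0,\ell(\tau,x))=x$ for all $x$, so $h_*\gamma(\tau,i)=t_i$.
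\end{proof}

Together with Theorem~\ref{thm:test}, this gives the dichotomy.

\begin{theorem}\label{thm:dich}
Let $\T$ be tame and $\Lambda$ finitary. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\Lambda$ passes the limit test, and ${\sim}={\equiv}$ on all analytic models.
\item[(b)] Bisimilarity is $\ana$-hard on some standard Borel model. On this model it is not the indistinguishability relation of any countable family of Borel sets.
\end{enumerate}
\end{theorem}

For instance, contingency logic, comparative probability logic, and probabilistic logic with finitely many positive thresholds all fall under (b).

\subsection{Comparison with arbitrary logics}

We now let the functor alone determine the equivalence. A \emph{state bisimulation} is a reflexive relation $R$, respected by $v$, such that $h_*\gamma(x)=h_*\gamma(y)$ whenever $(x,y)\in R$ and $h\colon X\to C$ is measurable and respects $R$. Their union is \emph{state bisimilarity}. For the Giry functor this is the usual notion \cite{DDLP}.

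A \emph{countable measurable logic} is a countable set of formulae, each of which denotes a measurable set in every model, such that morphisms preserve and reflect truth. Nothing is assumed about its syntax. It is \emph{expressive} if its logical equivalence is state bisimilarity on every standard Borel model.

\begin{theorem}\label{thm:univ}
For a tame functor $\T$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some countable measurable logic is expressive.
\item[(ii)] Each $\T(2^n)$ is countably separated, and the canonical map $\T(2^\omega)\to\prod_n\T(2^n)$ is injective.
\item[(iii)] For some finitary $\Lambda$, logical equivalence is state bisimilarity on all analytic models.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). We may assume $\T C\neq\emptyset$. Consider the model on $\T C+C$ in which $\gamma$ is $\T(\mathrm{inr})$ on $\T C$ and constant on $C$, while $v$ is the identity on $C$ and constant on $\T C$. For distinct $t,s\in\T C$, the discrete two-point space $\{t,s\}$ gives a standard Borel model $\{t,s\}+C$ whose inclusion is a morphism. Its states $t$ and $s$ are not state bisimilar, since $v_*\gamma(t)=t\ne s=v_*\gamma(s)$. So some formula separates them. Hence $\T C$ is countably separated, and so are its retracts $\T(2^n)$.

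Take for $\Lambda$ all measurable subsets of $\T C$. Then $\approx$ is equality on $\T C$, so $\sim$ is state bisimilarity by \eqref{eq:bis}. Two distinct elements with the same image in $\prod_n\T(2^n)$ would form a gap. By Theorem~\ref{thm:hard}, state bisimilarity would then be non-Borel on some standard Borel model, contradicting (i).

(ii)$\Rightarrow$(iii). Let $\Lambda$ consist of a countable separating family for each $\T(2^n)$. By injectivity, $\approx$ is equality on $\T C$, so again $\sim$ is state bisimilarity. Injectivity also excludes gaps. So $\Lambda$ passes the limit test, and Theorem~\ref{thm:test} applies.

(iii)$\Rightarrow$(i) is immediate.
\end{proof}

Measurability cannot simply be dropped from (i). By a cardinality argument of Caicedo, reported in \cite{ST17}, countable transition systems are classified by countably many non-measurable predicates.

\subsection{Eliminating proposition letters}

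Proposition letters played a substantial role above, but the dichotomy does not depend on them. We regard a coalgebra as a model in which all letters are false.

\begin{theorem}\label{thm:noletters}
Let $\T$ be tame and $\Lambda$ finitary. If $\Lambda$ passes the limit test, or there are only finitely many letter-free formulae up to equivalence, then ${\sim}={\equiv}$ on all analytic coalgebras. Otherwise bisimilarity is $\ana$-hard on some standard Borel coalgebra.
\end{theorem}
\begin{proof}
With finitely many formulae, every set closed under $\equiv$ is definable, so $\equiv$ is a bisimulation. Theorem~\ref{thm:test} completes the first statement.

For the second, let $t_0,t_1\in\T\Ninf$ violate the test. Lemma~\ref{lem:pair} gives a finite coalgebra $M$ and a term $[c,d]$ that is injective up to bisimilarity. Let $G$ be the finite set of inner nodes of this term. Put $X=M+D+G\times D^\omega$, and identify a list $\ell$ with $(\mathrm{root},\ell)$. Keep the structure of $M$, and define $\gamma$ on $G\times\{\ell\}$ so that these states form the term $[\ell_0,\ell^+]$. Let $(\emptyset,0)$ and $(\emptyset,1)$ have the same values of $\gamma$ as two logically inequivalent states of $M$. For $\tau\ne\emptyset$ put
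\[
\gamma(\tau,i)=\big(k\mapsto\ell(\tau,\iota(k))\big)_*\,t_i.
\]
Again $\gamma$ is measurable by tameness.

Take $R$ on $D$ and $D^\omega$ as in the proof of Theorem~\ref{thm:hard}, and extend it by equality on $M$ and $G$. The same verification, with $\pi_n\iota=\iota c_n$, shows that $R$ is a bisimulation. So $(\tau,0)\sim(\tau,1)$ for ill-founded $\tau$.

For well-founded $\tau$ we prove $(\tau,0)\not\sim(\tau,1)$ by induction. The case $\tau=\emptyset$ holds by construction. By injectivity of $[c,d]$, bisimilar lists have bisimilar entries. So for $\tau\neq\emptyset$ the induction hypothesis makes the lists $\ell(\tau,\iota(k))$, $k\in\Ninf$, pairwise non-bisimilar. Lemma~\ref{lem:sep} gives an invariant $h\colon X\to\Ninf$ that sends each of them to its index $k$. Then $h_*\gamma(\tau,i)=t_i$, and $t_0\not\approx t_1$.
\end{proof}

\section{Necessity of image-finiteness}\label{sec:finite}

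In this section $\T$ is arbitrary again, and $\Lambda$ is a finite set of unary modalities with each $\lambda_X$ monotone. An element $t\in\T X$ is determined up to $\approx$ by the monotone map
\[
\hat t(A)=\{\lambda\in\Lambda\mid t\in\lambda_X(A)\}\qquad(A\in\P X).
\]
Replacing each $\lambda_X(A)$ by its dual $\T X\setminus\lambda_X(X\setminus A)$ preserves monotonicity and does not change $\approx$. We refer to this as \emph{dualising}.

\begin{definition}
An element $t\in\T X$ is \emph{image-finite} if there are finitely many countably complete ultrafilters of $\P X$ such that $\hat t(A)$ depends only on which of them contain $A$.
\end{definition}

On a countably separated space, such ultrafilters are principal. The definition then says that $\hat t(A)$ depends only on the intersection of $A$ with a fixed finite set.

\begin{theorem}\label{thm:finite}
For a finite set $\Lambda$ of monotone unary modalities, the following are equivalent.
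\begin{enumerate}
\item[(i)] $\Lambda$ passes the limit test.
\item[(ii)] Every element of every $\T X$ is image-finite.
\item[(iii)] ${\equiv}={\sim}$ on every model.
\end{enumerate}
If these fail and $\T$ is tame, then there is $u\in\T(2+\omega)$ such that for all maps $f,g$ from $\omega$ to a countable set,
\begin{equation}\label{eq:kripke}
(\id+f)_*u\approx(\id+g)_*u\iff f\text{ and }g\text{ have the same range}.
\end{equation}
\end{theorem}

An element $u$ as in \eqref{eq:kripke} embeds Kripke semantics. Given a countable serial Kripke model, add two states marked by fresh letters, and put $\gamma(x)=(\id+f_x)_*u$, where $f_x$ enumerates the successors of $x$. By \eqref{eq:bis}, $\sim$ is Kripke bisimilarity on the original states.

The proof adapts block sensitivity and certificates of Boolean functions \cite{Nis} to $\sigma$-algebras. Call $t$ \emph{sensitive} if there are a measurable set $Z$ and pairwise disjoint measurable sets $B_0,B_1,\dots$, all outside $Z$ or all inside $Z$, with $\hat t(Z\mathbin\triangle B_n)\ne\hat t(Z)$ for every $n$. If $f_*t$ is sensitive, then so is $t$.

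\begin{lemma}\label{lem:sens}
If some $t$ is sensitive, then some $u$ satisfies \eqref{eq:kripke}, and $\Lambda$ fails the limit test.
\end{lemma}
\begin{proof}
By dualising, we may assume that the $B_n$ lie outside $Z$. Send $Z$ to a point $z$, each $B_n$ to $n$, and the rest to a point $r$. This gives $u\in\T(\{z,r\}+\omega)$ with $\hat u(\{z,n\})\ne\hat u(\{z\})$ for all $n$. To \emph{regroup} $u$ along disjoint non-empty sets $I_0,I_1,\dots\subseteq\omega$ is to push it along the map that fixes $z$ and $r$, sends $I_n$ to $n$, and sends all other numbers to $r$. By monotonicity, regrouping preserves the inequalities.

For $c\subseteq\{z,r\}$ and $\lambda\in\Lambda$, let $\psi(S)$ be the truth value of $\lambda\in\hat u(c\cup S)$, where $S\subseteq\omega$. Suppose $r\notin c$. If $\psi(I)=\psi(\emptyset)$ for some infinite $I$, then regrouping along the singletons of $I$ makes $\psi$ constant. Otherwise, regrouping along infinite sets turns $\psi$ into ``$S\ne\emptyset$''. Now suppose $r\in c$, so that regrouping replaces $\psi(S)$ by $\psi(\omega\setminus\bigcup_{n\notin S}I_n)$. According as $\psi(\omega\setminus I)=\psi(\omega)$ for some infinite $I$ or not, we can make $\psi$ constant or turn it into ``$S=\omega$''.

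These forms survive further regrouping, and there are finitely many pairs $(c,\lambda)$. So we can arrange that $\hat u(c\cup S)$ depends only on $c$ and on whether $S$ is empty, all of $\omega$, or neither. This gives the implication from right to left in \eqref{eq:kripke}. For the converse, the set $\{z,y\}$ detects whether $y$ is in the range of $f$. Finally, maps $f,g\colon\omega\to\Ninf$ with ranges $\omega$ and $\Ninf$ violate the test on $2+\Ninf$.
\end{proof}

Call $\hat t$ \emph{continuous} if for every increasing or decreasing sequence $A_n$ with limit $A$, we have $\hat t(A_n)=\hat t(A)$ for large $n$.

\begin{lemma}\label{lem:disc}
If some $t$ is not sensitive and $\hat t$ is not continuous, then $\Lambda$ fails the limit test and $\T$ is not tame.
\end{lemma}
\begin{proof}
By dualising, we may assume that continuity fails along an increasing sequence. Send its successive differences to the natural numbers, and the rest of the space to $r$. This gives $u\in\T(\{r\}+\omega)$, which is not sensitive, with $\hat u([0,n))\ne\hat u(\omega)$ for all $n$. Choose $m$ so large that for $c\subseteq\{r\}$:
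\begin{itemize}
\item the values $\hat u(c\cup[0,n))$ and $\hat u(c\cup[n,\infty))$ do not depend on $n\ge m$;
\item $\hat u(c\cup F)=\hat u(c)$ and $\hat u(c\cup(\omega\setminus F))=\hat u(c\cup\omega)$ for all finite $F\subseteq[m,\infty)$.
\end{itemize}
The first is possible by monotonicity, and the second because $u$ is not sensitive. Put $Z=[0,m)$ and $E=[m,\infty)$. Then for every $d\in\{\emptyset,\{r\},Z,Z\cup\{r\}\}$ and finite $F\subseteq E$,
\begin{equation}\label{eq:tail}
\hat u(d\cup F)=\hat u(d)\qquad\text{and}\qquad\hat u(d\cup(E\setminus F))=\hat u(d\cup E).
\end{equation}
Let $f,g\colon\{r\}+\omega\to\{z,r\}+\Ninf$ both fix $r$ and send $Z$ to $z$, with $f(m+n)=n$ and $g(m+n)=\infty$. By \eqref{eq:tail}, $f_*u$ and $g_*u$ agree on clopen sets. On $\{z\}\cup\omega$ they take the different values $\hat u(\omega)$ and $\hat u(Z)$. So the test fails.

Choose $\lambda\in\hat u(\omega)\setminus\hat u(Z)$, and for $S\subseteq E$ let $\psi(S)$ be the truth value of $\lambda\in\hat u(Z\cup S)$. By \eqref{eq:tail}, $\psi$ is $0$ on finite sets and $1$ on cofinite sets. If $\T$ is tame, then $\psi$ is Borel. By (F3) there are $n\ge m$, a set $F\subseteq[m,n)$ and $\varepsilon\in2$ such that $\psi(F\cup S)=\varepsilon$ for comeagre many $S\subseteq E'=[n,\infty)$.

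The maps $\kappa\mapsto\kappa^{-1}(k)$ from $\omega^{E'}$ to $2^{E'}$ are continuous and open. So, by the Baire category theorem, there is $\kappa$ whose fibres $B_k$ satisfy
\[
\psi(F\cup B_k)=\psi(F\cup(E'\setminus B_k))=\varepsilon\quad\text{for all }k.
\]
These fibres witness that $u$ is sensitive, at $Z\cup F$ if $\varepsilon=1$ and at $Z\cup F\cup E'$ if $\varepsilon=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume (i). By Lemmas~\ref{lem:sens} and~\ref{lem:disc}, every $\hat t$ is continuous. Lemma~\ref{lem:junta}, applied to each modality, gives (ii).

Assume (ii). Let $x\equiv y$, and let $A$ be measurable and closed under $\equiv$. As there are countably many formulae, each countably complete ultrafilter contains exactly one $\equiv$-class. So $\gamma(x)$ and $\gamma(y)$ involve only finitely many classes. Some formula $\varphi$ agrees with $A$ on these classes. Then $\md\lambda A$ agrees with $\md\lambda\varphi$ at $x$ and $y$, so $\equiv$ is a bisimulation. This proves (iii), which implies (i) by Theorem~\ref{thm:test}.

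If (ii) fails, then some $\hat t$ is not continuous, by Lemma~\ref{lem:junta}. If $\T$ is tame, then $t$ is sensitive by Lemma~\ref{lem:disc}, and Lemma~\ref{lem:sens} provides $u$.
\end{proof}

\begin{corollary}
Assume that there is no measurable cardinal. Let $\T$ be a set functor with a finite separating set of monotone unary predicate liftings. Then logical equivalence coincides with behavioural equivalence on all models if and only if $\T$ is finitary.
\end{corollary}
\begin{proof}
Separation means that $\approx$ is equality when all subsets are measurable. By \eqref{eq:bis}, the bisimulation equivalences are then the kernels of morphisms, so $\sim$ is behavioural equivalence. If $\T$ is finitary, then (ii) holds, and hence (iii). Conversely, if ${\equiv}={\sim}$ on the test models, then (ii) holds. Countably complete ultrafilters on sets are principal by assumption. So each $t\in\T X$ satisfies $t\approx e_*t$, and thus $t=e_*t$, for some $e\colon X\to X$ with finite range.
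\end{proof}

\begin{example}
Each assumption on $\Lambda$ in Theorem~\ref{thm:finite} is needed. Example~\ref{ex:prob} shows this for finiteness. For the other two, take $\T X=X^\omega$.

The binary modality ``some term lies in $a$, and all earlier terms lie in $b$'' is monotone. Two sequences are related by $\approx$ exactly when their lists of first occurrences are equal. Different lists in $\Ninf$ remain different after applying $c_n$ for large $n$. So the test is passed, although infinitely many successors are observable.

Next, consider the unary modality ``the least $n$ with $x_{2n}\in a$ exists and is also the least $n$ with $x_{2n+1}\notin a$''. It is not monotone, and it observes infinitely many successors. It is continuous along increasing and decreasing sequences of sets. Every subset of $\Ninf$ is the limit of such a sequence of clopen sets, so the test is passed.
\end{example}

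\section{Conclusion}

We asked which types of system admit a logical characterisation of bisimilarity. For finitary modalities, the answer is decided by a test on one countable set (Theorem~\ref{thm:test}). When the test fails for a tame functor, the failure cannot be repaired from either side: no structural notion of bisimulation matches the logic, and no countable measurable logic matches the bisimulations (Theorem~\ref{thm:dich}). In this sense finitary coalgebraic modal logic succeeds whenever any countable measurable logic does (Theorem~\ref{thm:univ}). For finitely many monotone unary modalities, the hypothesis of Hennessy and Milner is exactly the right one (Theorem~\ref{thm:finite}).

Several questions remain. Does the dichotomy hold for simulations, or for behavioural metrics? Which equivalence relations arise in case (b), up to Borel reducibility, when Kripke semantics does not embed? And what replaces the limit test for uncountably branching $\Set$-coalgebras with infinitely many modalities?

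\appendix
\section{Appendix}
\subsection{Two lemmas}

For $u\in\T\{1,\dots,m\}$, we write $u(x_1,\dots,x_m)$ for any state $x$ with $\gamma(x)=(k\mapsto x_k)_*u$. Nested terms are read in the same way.

\begin{lemma}\label{lem:pair}
Let $\T$ be tame. Let $\Lambda$ be finitary, fail the limit test, and have infinitely many inequivalent letter-free formulae. Then there are a finite coalgebra $M$ with at least two logically inequivalent states, and a term $[c,d]$ built from one element $u\in\T\{1,\dots,m\}$ and constants from $M$, with the following property. In every coalgebra that contains $M$ as a subcoalgebra, $[c,d]\sim[c',d']$ implies $c\sim c'$ and $d\sim d'$.
\end{lemma}
\begin{proof}
\textsl{The operation.}
Lemma~\ref{lem:split} gives an element of $\T C$ with non-null sets $Y_0,Y_1$ that partition $C$. As arities are finite, each $Y_i$ is shown to be non-null by two maps with finite range. Push the element to a finite set through which these four maps and $\chi_{Y_0}$ factor. The images of $Y_0$ and $Y_1$ are disjoint and non-null, so each contains a non-null point. The null points form a null set, so retracting onto the non-null points keeps them non-null. We obtain $u\in\T\{1,\dots,m\}$ with $m\ge2$ and no null point. It has the following property.
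\begin{quote}
$(\ddagger)$ If $x_1,\dots,x_m$ are pairwise non-bisimilar and $u(\bar x)\sim u(\bar x')$, then $\bar x$ and $\bar x'$ list the same bisimilarity classes.
\end{quote}
Indeed, suppose $x_k$ is bisimilar to no $x'_l$. By Lemma~\ref{lem:sep} there are invariant maps $h,h'$ into $\{0,\dots,m\}$ with $h(x_l)=l$ for all $l$ and $h'(x_k)=0$, which agree on all other $x_l$ and on all $x'_l$. For $x=u(\bar x)$ and $x'=u(\bar x')$ we get
\[
h_*\gamma(x)\approx h_*\gamma(x')=h'_*\gamma(x')\approx h'_*\gamma(x).
\]
So moving $k$ to a new point does not change $u$ up to $\approx$. This makes $k$ null, a contradiction. Counting classes now gives $(\ddagger)$.

Applying $(\ddagger)$ at both levels shows that it also holds for the $m^2$-ary term
\[
S=u(u(x_1,\dots,x_m),\dots,u(x_{m^2-m+1},\dots,x_{m^2})).
\]

\textsl{The constants.}
There are arbitrarily many pairwise incompatible satisfiable letter-free formulae. Each is satisfiable in a finite coalgebra, by filtration: take the quotient $q$ by its subformulae and a section $s$ of $q$, and use the structure map $\T q\circ\gamma\circ s$. A coproduct of such coalgebras gives $M$ with $m^2(m^2-1)$ pairwise logically inequivalent states. Divide these into lists $\bar e_{ij}$ of length $m^2-1$, for $1\le i,j\le m$.

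\textsl{The term.}
Put
\begin{gather*}
w_{ij}(c)=S(c,\bar e_{ij}),\qquad w_i(c)=u(w_{i1}(c),\dots,w_{im}(c)),\\
[c,d]=u(w_1(c),w_2(d),\dots,w_m(d)).
\end{gather*}
Call $(i,j)$ \emph{safe} for $c$ if $c$ is bisimilar to no member of $\bar e_{ij}$. At most one index is unsafe for a given $c$. If $(i,j)$ is safe for $c$ and $w_{ij}(c)\sim w_{i'j'}(c')$, then $(c,\bar e_{ij})$ and $(c',\bar e_{i'j'})$ list the same classes. Since $m^2-1\ge2$, this forces $(i,j)=(i',j')$ and $c\sim c'$.

In particular, the arguments of $w_i(c)$ are pairwise non-bisimilar, and at least one of them has a safe index. By $(\ddagger)$, $w_i(c)\sim w_{i'}(c')$ implies $i=i'$ and $c\sim c'$. A last application of $(\ddagger)$ gives the claim for $[c,d]$.
\end{proof}

\begin{lemma}\label{lem:junta}
Let $\psi\colon\P X\to2$ be monotone and continuous along increasing and decreasing sequences. Then there are finitely many countably complete ultrafilters such that $\psi(A)$ depends only on which of them contain $A$.
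\end{lemma}
\begin{proof}
We may assume that $\psi$ is not constant. Call a finite set $K$ of countably complete ultrafilters a \emph{$1$-certificate} if $\psi(A)=1$ for every $A$ that lies in all members of $K$. Call it a \emph{$0$-certificate} if $\psi(A)=0$ for every $A$ that lies in no member of $K$.

Let $\psi(A)=1$, and let $F\ni A$ be maximal among the filters contained in $\psi^{-1}(1)$. By continuity, the countable intersections of members of $F$ generate another such filter. So $F$ is countably complete.

Suppose that $\P X/F$ is infinite. Then there are disjoint measurable sets $B_0,B_1,\dots$ with $X\setminus B_n\notin F$. By maximality there are $A_n\in F$ with $\psi(A_n\setminus B_n)=0$. The set $A'=\bigcap_nA_n$ lies in $F$. But it is the increasing union of the sets $A'\setminus\bigcup_{k\ge n}B_k$, on which $\psi$ is $0$. This contradicts continuity.

So $\P X/F$ is finite, and $F$ is the intersection of finitely many countably complete ultrafilters, one for each atom. Thus $A$ lies in all members of some $1$-certificate. Dually, every $A$ with $\psi(A)=0$ lies in no member of some $0$-certificate.

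It follows that $\psi(A)$ depends only on which members of minimal $1$-certificates contain $A$. Suppose there are infinitely many such members, say distinct $U_n\in K_n$ with $K_n$ minimal. By minimality, some set on which $\psi$ is $0$ lies in all members of $K_n\setminus\{U_n\}$. This gives a $0$-certificate $L_n$ disjoint from $K_n\setminus\{U_n\}$.

The set $I=\bigcup_n(K_n\cup L_n)$ is countable. By countable completeness, we can choose pairwise disjoint sets $P_U\in U$ for $U\in I$. For $J\subseteq I$ put $\theta(J)=\psi(\bigcup_{U\in J}P_U)$. Let $I_0\subseteq I_1\subseteq\dots$ be finite sets that exhaust $I$. For large $n$,
\[
\theta(J\cap I_n)=\theta(J)=\theta(J\cup(I\setminus I_n)).
\]
By monotonicity, $\theta$ is therefore locally constant on $2^I$. By compactness, it depends on finitely many coordinates. But $\theta(K_n)=1$ and $\theta(K_n\setminus\{U_n\})=0$ for every $n$, so it depends on every $U_n$. This is a contradiction.
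\end{proof}

\end{document}
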